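\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bW}{{\bf W}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The critical field in three dimensions]{On the third critical field and strong diamagnetism in three dimensions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau functional on a three-dimensional domain. Fournais and Helffer proved that, for large $\kappa$, the third critical field is determined by the lowest eigenvalue $\lambda_1(B)$ of the magnetic Neumann Laplacian. They also proved that $\lambda_1$ is eventually increasing if the domain is generic. We give short proofs of both theorems from one elementary inequality, obtained by averaging over gauge transformations. The first proof needs no spectral asymptotics and no estimates on minimizers. The proof of monotonicity needs only leading order asymptotics, and it applies to every smooth bounded domain.
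\end{abstract}

\maketitle

\section{Introduction}
{\bf Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain. In statements about the Ginzburg-Landau functionals it is also assumed to be simply connected, with connected boundary.}

Put $\beta=(0,0,1)$, $\bF(x)=\frac12(-x_2,x_1,0)$ and $p_{\bA}=-i\nabla+\bA$. For $\kappa,H>0$, the energy of a superconductor occupying $\Omega$ is
\begin{multline}\label{eq:GL}
{\mathcal E}_{\kappa,H}[\psi,\bA]=\int_\Omega\Big\{|p_{\kappa H\bA}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^3}|\curl\bA-\beta|^2\,dx .
\end{multline}
Here $\psi\in W^{1,2}(\Omega;{\mathbb C})$, and $\bA-\bF$ is a divergence free field in $\dot H^1(\R^3)$, the completion of $C_0^\infty$ for the norm $\|\nabla\cdot\|_{L^2(\R^3)}$. If the last integral is taken over $\Omega$ only, with $\bA\in W^{1,2}(\Omega;\R^3)$, we get a second functional ${\mathcal E}^{\rm mod}_{\kappa,H}$. Gauge equivalent configurations are identified. Both functionals vanish at the \emph{normal state} $(0,\bF)$.

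The passage to the normal state is described by two critical fields,
\begin{align*}
\underline H_{C_3}(\kappa)&:=\inf\{H>0 : (0,\bF)\text{ minimizes }{\mathcal E}_{\kappa,H}\},\\
\overline H_{C_3}(\kappa)&:=\inf\{H>0 : (0,\bF)\text{ is the only minimizer of }{\mathcal E}_{\kappa,H'}\text{ for all }H'>H\}.
\end{align*}
The same formulas with ${\mathcal E}^{\rm mod}$ define $\underline H^{\rm mod}_{C_3}$ and $\overline H^{\rm mod}_{C_3}$. Writing $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, we set
$$
\lambda(\bA):=\inf_{0\neq u\in W^{1,2}(\Omega)}\frac{\|p_{\bA}u\|_2^2}{\|u\|_2^2},\qquad \lambda_1(B):=\lambda(B\bF).
$$
The local critical fields, which record the linear stability of the normal state, are
\begin{align*}
\underline H^{\rm loc}_{C_3}(\kappa)&:=\inf\{H>0 : \lambda_1(\kappa H)\ge\kappa^2\},\\
\overline H^{\rm loc}_{C_3}(\kappa)&:=\inf\{H>0 : \lambda_1(\kappa H')\ge\kappa^2\text{ for all }H'>H\}.
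\end{align*}
Our first purpose is to give a simple proof of the main theorem of Fournais and Helffer \cite[Theorem 1.3]{FoHe3}.

\begin{theorem}\label{thm:fields}~\\
There is $\kappa_0>0$ such that the following holds for all $\kappa\ge\kappa_0$, all $H>0$, and each of the functionals ${\mathcal E}_{\kappa,H}$ and ${\mathcal E}^{\rm mod}_{\kappa,H}$. If $\lambda_1(\kappa H)<\kappa^2$, the normal state is not a minimizer. If $\lambda_1(\kappa H)\ge\kappa^2$, it is the only minimizer. In particular,
\begin{align*}
\underline H^{\rm loc}_{C_3}(\kappa)&=\underline H_{C_3}(\kappa)=\underline H^{\rm mod}_{C_3}(\kappa),&
\overline H^{\rm loc}_{C_3}(\kappa)&=\overline H_{C_3}(\kappa)=\overline H^{\rm mod}_{C_3}(\kappa).
\end{align*}
\end{theorem}

The proof in \cite{FoHe3} adapts the planar arguments of \cite{FoHe1,BonFo}; see also the book \cite{FoHe4}. Its small parameter comes from the concentration of minimizers near $\pa\Omega$. It uses the Ginzburg-Landau equations, the maximum principle, a decay estimate, and a priori bounds on the critical fields \cite{GiPh,LuPa,Pan}. None of these is needed here. We bound the energy of an arbitrary configuration from below, using a Gaussian integral and the inequalities of H\"older, Young and Sobolev.

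The upper and lower fields agree for large $\kappa$ if $\lambda_1$ is eventually strictly increasing. This property, called strong diamagnetism, was proved for smooth planar domains in \cite{FoHe2}. For the disc it is now known at all field strengths \cite{LeSu}. In three dimensions it was proved for generic domains in \cite{FoHe3}, and for the ball by Fournais and Persson \cite{FoPe}, who stated the general case as an open question. We know of no earlier answer to that question. Let $\Theta_0\approx0.59$ be the de Gennes constant (see Subsection~\ref{ss:spec}).

\begin{theorem}\label{thm:mono}~\\
Suppose that $\pa\Omega$ is smooth. Then the one-sided derivatives $\lambda'_{1,\pm}(B)$ exist, and
\begin{equation}\label{eq:half}
\limsup_{B\to\infty}\big|\lambda'_{1,\pm}(B)-\Theta_0\big|\le\tfrac12<\Theta_0 .
\end{equation}
Consequently $\lambda_1$ is strictly increasing on some interval $[B_0,\infty)$.
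\end{theorem}

\begin{cor}\label{cor:one}~\\
If $\pa\Omega$ is smooth and $\kappa$ is large, then all six critical fields are equal to the unique solution $H=H_{C_3}(\kappa)$ of $\lambda_1(\kappa H)=\kappa^2$.
\end{cor}

\begin{proof}
The function $\lambda_1$ is continuous, and it tends to infinity by \eqref{eq:half}. If $\kappa^2>\max_{[0,B_0]}\lambda_1$, the equation therefore has exactly one solution $H_{C_3}(\kappa)>0$, and $\lambda_1(\kappa H)\ge\kappa^2$ if and only if $H\ge H_{C_3}(\kappa)$. Now apply Theorem~\ref{thm:fields}.
\end{proof}

For generic domains, \cite{FoHe3} also gives the limit of the derivative. To state this, let $N$ be the interior unit normal and let
$$
\Gamma:=\{x\in\pa\Omega : N_3(x)=0\}
$$
be the set where $\beta$ is tangent to the boundary.

\begin{assumption}\label{ass}~\\
The boundary is smooth, and the differential of $N_3:\pa\Omega\to\R$ does not vanish on $\Gamma$. Thus $\Gamma$ consists of disjoint smooth closed curves $\Gamma_1,\dots,\Gamma_n$. Moreover, $\beta$ is tangent to $\Gamma$ at only finitely many points.
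\end{assumption}

This restates \cite[Assumptions 1.6--1.8]{FoHe3}, since the normal curvature $k_n$ used there satisfies $|k_n|=|dN_3|$. The following expansion is due to Helffer and Morame \cite{HeMo2}; see \cite{Pan} for the upper bound, and \cite{FoPe,HeKa} for this formulation.

\begin{theorem}[Helffer--Morame]\label{thm:HM}~\\
For every bounded domain satisfying Assumption~\ref{ass},
$$
\lambda_1(B)=\Theta_0B+\widehat\gamma_0B^{2/3}+o(B^{2/3}),\qquad \widehat\gamma_0:=\min_\Gamma\widetilde\gamma_0 .
$$
Here, with $T$ the unit tangent of $\Gamma$ and with universal constants $c_0>0$, $\delta_0\in(0,1)$,
\begin{equation}\label{eq:gamma}
\widetilde\gamma_0:=c_0\,|dN_3|^{2/3}\big(1-(1-\delta_0)|T\cdot\beta|^2\big)^{1/3}.
\end{equation}
\end{theorem}

For such domains, Corollary~\ref{cor:one} gives the expansion conjectured by Pan and proved in \cite{FoHe3},\footnote{The arXiv version of \cite{FoHe3} prints $\Theta_0^{-2/3}$ in this expansion, and $\delta_0+(1-\delta_0)|T\cdot\beta|^2$ in the last factor of the Helffer--Morame coefficient \eqref{eq:gamma}. In both places we follow the later paper \cite{FoPe}. Our proofs use only that this factor is a positive continuous function of $|T\cdot\beta|$.}
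$$
H_{C_3}(\kappa)=\Theta_0^{-1}\kappa-\widehat\gamma_0\Theta_0^{-5/3}\kappa^{1/3}+o(\kappa^{1/3}).
$$
Finally, we recover the remaining assertion of \cite[Theorem 1.11]{FoHe3}.

\begin{theorem}\label{thm:limit}~\\
Suppose that Assumption~\ref{ass} holds and that $\max_{\Gamma_j}\widetilde\gamma_0>\widehat\gamma_0$ for each $j$. Then $\lambda'_{1,\pm}(B)\to\Theta_0$ as $B\to\infty$.
\end{theorem}

In \cite{FoHe3}, even the monotonicity depends on Theorem~\ref{thm:HM}, on a local estimate extracted from its proof, and on three decay estimates of Agmon type. We use no Agmon estimates. Theorem~\ref{thm:HM} plays no part in Theorems~\ref{thm:fields} and~\ref{thm:mono}, and only its statement is used for Theorem~\ref{thm:limit}.

\section{Comparison of the critical fields}

\subsection{The basic inequality}~\\
All our proofs rest on the following lemma. For vector valued $f$ we write $|\nabla f|^2=\sum_k|\nabla f_k|^2$.

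\begin{lemma}\label{lem:key}~\\
Let $\bA\in L^\infty(\Omega;\R^3)$, let $f,h\in C^\infty(\overline\Omega;\R^m)$, and put $\ba=\sum_{k=1}^mf_k\nabla h_k$. Then, for all $u\in W^{1,2}(\Omega)$,
\begin{equation}\label{eq:key}
\|p_{\bA+\ba}u\|_2^2\ge\lambda(\bA)\|u\|_2^2-\|u\nabla f\|_2\,\|u\nabla h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$ and let $g(\eta)=(2\pi s)^{-m/4}e^{-|\eta|^2/4s}$. Then $g^2$ is a probability density on $\R^m$ with mean $0$ and covariance $sI$. For $\xi\in\R^m$ define
$$
u_\xi(x):=g\big(\xi-f(x)\big)\,e^{i\xi\cdot h(x)}\,u(x).
$$
With $\eta=\xi-f(x)$, differentiation gives
$$
p_{\bA}u_\xi=g(\eta)\,e^{i\xi\cdot h}\Big[p_{\bA+\ba}u+u\sum_k\eta_k\Big(\nabla h_k-\frac{i}{2s}\nabla f_k\Big)\Big].
$$
Take the squared modulus and integrate in $\xi$, with $x$ fixed. The cross terms vanish, and so
\begin{equation}\label{eq:identity}
\int_{\R^m}|p_{\bA}u_\xi|^2\,d\xi=|p_{\bA+\ba}u|^2+\Big(s|\nabla h|^2+\frac1{4s}|\nabla f|^2\Big)|u|^2 .
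\end{equation}
The integral of the left side over $\Omega$ is at least $\lambda(\bA)\int\|u_\xi\|_2^2\,d\xi=\lambda(\bA)\|u\|_2^2$. Optimizing in $s$ gives \eqref{eq:key}.
\end{proof}

\begin{remark}
The ingredients of this proof are familiar. Identity \eqref{eq:identity} is a localization formula with a continuous partition of unity, in the manner of Lieb \cite{Li}, where we localize in the values of $f$ and change the gauge in each piece. It is also the formula for the geometric vector and scalar potentials of adiabatic theory \cite{Ber}, written for coherent states. For $h(x)=x$ it yields $|\lambda(\bA+\ba)-\lambda(\bA)|\le\sqrt3\,\|\nabla\ba\|_\infty$. Related results on the Lipschitz continuity of spectral edges can be found in \cite{Bel,Co,CoPu}.
\end{remark}

The magnetic energy controls $\nabla\ba$ only in $L^2$, so we combine the lemma with a regularization. The triangle inequality alone would give the next estimate without the small factor $\kappa^{-1/4}$.

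\begin{prop}\label{prop:pert}~\\
There is a universal constant $C_0$ with the following property. If $\bA\in L^\infty(\Omega;\R^3)$ and $\lambda(\bA)\ge\kappa^2$, then for all $\ba\in\dot H^1(\R^3;\R^3)$ and $u\in W^{1,2}(\Omega)$,
$$
\|p_{\bA+\ba}u\|_2\ge\kappa\|u\|_2-C_0\,\kappa^{-1/4}\,\|\nabla\ba\|_{L^2(\R^3)}\|u\|_4 .
$$
\end{prop}

\begin{proof}
We may assume $\|u\|_2=1$. Let $D=\|\nabla\ba\|_{L^2(\R^3)}$, and let $\ba'$ be the convolution of $\ba$ with a standard mollifier of radius $1/\kappa$. Then, with universal constants,
$$
\|\nabla\ba'\|_4\le C\kappa^{3/4}D,\qquad \|\ba-\ba'\|_4\le C\kappa^{-1/4}D .
$$
The first bound is Young's inequality. The second follows by interpolation between $\|\ba-\ba'\|_2\le\kappa^{-1}D$ and the Sobolev bound $\|\ba-\ba'\|_6\le CD$.

Lemma~\ref{lem:key}, with $f=\ba'$ and $h(x)=x$, gives
$$
\|p_{\bA+\ba'}u\|_2^2\ge\kappa^2-\sqrt3\,\|\nabla\ba'\|_4\|u\|_4\ge\kappa^2\big(1-C\kappa^{-5/4}D\|u\|_4\big).
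$$
Since $\sqrt{(1-r)_+}\ge1-r$ for $r\ge0$, it follows that $\|p_{\bA+\ba'}u\|_2\ge\kappa-C\kappa^{-1/4}D\|u\|_4$. Replacing $\ba'$ by $\ba$ changes the left side by at most $\|\ba-\ba'\|_4\|u\|_4$.
\end{proof}

\subsection{Equality of the fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]~\\
If $\lambda_1(\kappa H)<\kappa^2$ and $u$ is a corresponding ground state, then $(\epsilon u,\bF)$ has negative energy for small $\epsilon>0$. So the normal state is not a minimizer.

Suppose now that $\lambda_1(\kappa H)\ge\kappa^2$. Let $(\psi,\bA)$ be any configuration, let $E$ be its energy, and let $M^2$, with $M\ge0$, be the last term of the functional. In a suitable gauge, $\kappa H(\bA-\bF)$ agrees on $\Omega$ with a field $\ba\in\dot H^1(\R^3)$ such that
\begin{equation}\label{eq:gauge}
\|\nabla\ba\|_{L^2(\R^3)}\le C_\Omega M .
\end{equation}
For ${\mathcal E}$ this holds with $C_\Omega=1$, because $\Div\ba=0$. For ${\mathcal E}^{\rm mod}$ we use the standard fact that, on our domains, $\curl$ maps $W^{1,2}(\Omega;\R^3)$ onto the divergence free fields in $L^2(\Omega;\R^3)$, with a kernel consisting of gradients \cite[Chapter I, Theorems 2.9 and 3.4]{GiRa}. The open mapping theorem and Sobolev extension then give \eqref{eq:gauge}. The gauge function belongs to $W^{2,2}(\Omega)$, so $\psi$ stays in $W^{1,2}(\Omega)$.

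Put $C_1=C_0C_\Omega|\Omega|^{1/4}$. By the inequality $X^2-Y^2\ge2Y(X-Y)$, Proposition~\ref{prop:pert} for the potential $\kappa H\bF$, and $\|\psi\|_2\le|\Omega|^{1/4}\|\psi\|_4$, we have
\begin{equation}\label{eq:quad}
\|p_{\kappa H\bA}\psi\|_2^2-\kappa^2\|\psi\|_2^2\ge-2C_1\kappa^{3/4}M\|\psi\|_4^2 .
\end{equation}
Therefore
$$
E\ge\frac{\kappa^2}2\|\psi\|_4^4-2C_1\kappa^{3/4}M\|\psi\|_4^2+M^2\ge\Big(\frac{\kappa^2}2-C_1^2\kappa^{3/2}\Big)\|\psi\|_4^4 .
$$
If $\kappa>4C_1^4$, then $E>0$ unless $\psi=0$. If $\psi=0$, then $E=M^2$, which vanishes only at the normal state. The equalities between the critical fields now follow from their definitions.
\end{proof}

\begin{remark}
The proof does not use that the applied field is constant. For ${\mathcal E}$ it shows that $\kappa_0$ can be taken to be a universal multiple of $|\Omega|$.

It also excludes stationary points with $\psi\ne0$ when $\lambda_1(\kappa H)\ge\kappa^2$ and $\kappa$ is large (compare \cite{FoHe4}). Indeed, varying $\psi$ and $\ba$ by scalar factors gives
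$$
\|p_{\kappa H\bA}\psi\|_2^2-\kappa^2\|\psi\|_2^2=-\kappa^2\|\psi\|_4^4,\qquad
M^2=-\Re\langle\ba\psi,p_{\kappa H\bA}\psi\rangle\le C\kappa M\|\psi\|_4^2 .
$$
Then \eqref{eq:quad} implies $\kappa^2\|\psi\|_4^4\le C\kappa^{7/4}\|\psi\|_4^4$.
\end{remark}

\section{Strong diamagnetism}
In this section $\pa\Omega$ is smooth and $\psi$ denotes a normalized ground state for $\lambda_1(B)$. All estimates as $B\to\infty$ are uniform in the choice of $\psi$.

\subsection{Spectral preliminaries}\label{ss:spec}~\\
Let $\sigma(\theta)$ be the bottom of the Neumann spectrum in a half-space, for a unit constant field making the angle $\theta\in[0,\pi/2]$ with the boundary. The function $\sigma$ is continuous and strictly increasing \cite{LuPa,HeMo1}. The number $\Theta_0:=\sigma(0)$ satisfies $\frac12<\Theta_0<1$; see \cite{FoHe4}, or \cite{Bon} for rigorous numerical bounds. We need the leading term of the ground state energy \cite{LuPa}; see also \cite[Theorem 9.1.1]{FoHe4} and \cite[Theorem 1.1]{Ra}.

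\begin{theorem}[Lu--Pan]\label{thm:LP}~\\
Let $\bA\in C^\infty(\overline\Omega;\R^3)$, and suppose that $\bb=\curl\bA$ has no zeros in $\overline\Omega$. Let $\theta_{\bb}$ be the angle between $\bb$ and $\pa\Omega$. Then
$$
\lim_{B\to\infty}\frac{\lambda(B\bA)}B=\Lambda(\bA):=\min\Big\{\min_{\overline\Omega}|\bb|,\ \min_{\pa\Omega}\sigma(\theta_{\bb})|\bb|\Big\}.
$$
\end{theorem}

The set $\Gamma$ is not empty, since it contains the points of $\overline\Omega$ where $x_1$ is maximal. Hence $\Lambda(\bF)=\Theta_0$.

Testing the eigenvalue equation with $\zeta^2\psi$, for real $\zeta\in C^\infty(\overline\Omega)$, gives the usual localization formula
\begin{equation}\label{eq:IMS}
\|p_{B\bF}(\zeta\psi)\|_2^2=\lambda_1(B)\|\zeta\psi\|_2^2+\|\psi\nabla\zeta\|_2^2 .
\end{equation}
The current of $\psi$ is the linear functional $J(\ba):=2\Re\langle\ba\psi,p_{B\bF}\psi\rangle$ on real vector fields. Thus
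\begin{equation}\label{eq:expand}
\|p_{B\bF+\ba}\psi\|_2^2=\lambda_1(B)+J(\ba)+\|\ba\psi\|_2^2 .
\end{equation}
Apply Lemma~\ref{lem:key} to $u=\psi$ with $\epsilon f$ in place of $f$, use \eqref{eq:expand}, and let $\epsilon\to0$ from both sides. This gives
\begin{equation}\label{eq:current}
\Big|J\Big(\sum_kf_k\nabla h_k\Big)\Big|\le\|\psi\nabla f\|_2\,\|\psi\nabla h\|_2 ,
\end{equation}
a bound in the spirit of Bloch's theorem on ground state currents \cite{Bo}. Taking $f=1$, we see that $J$ vanishes on gradients.

The forms $\|p_{B\bF}u\|_2^2$ have a fixed domain and are polynomial in $B$. By analytic perturbation theory \cite[Chapter VII, \S4]{Ka}, $\lambda_1$ is locally the minimum of finitely many analytic eigenvalue branches. So it is continuous and has one-sided derivatives. By the Feynman--Hellmann formula, for each sign there is a ground state $\psi$ such that
\begin{equation}\label{eq:FH}
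\lambda'_{1,\pm}(B)=J(\bF).
\end{equation}

\subsection{A splitting of the vector potential}~\\
We split $\bF$ into two potentials whose fields on $\pa\Omega$ are the tangential and the normal part of $\beta$. Fix a real $t\in C^\infty(\R^3)$ which near $\pa\Omega$ is the signed distance to $\pa\Omega$, positive inside. Put $y=x-t\nabla t$; near the boundary this is the projection onto $\pa\Omega$. Define
$$
\bW:=(x_1-y_1)\nabla x_2-(x_2-y_2)\nabla y_1,\qquad \bG:=y_1\nabla y_2 .
$$
Then
\begin{equation}\label{eq:split}
\bF=\bW+\bG+\nabla\big(y_1(x_2-y_2)-\tfrac12x_1x_2\big).
\end{equation}
On $\pa\Omega$ we have $y=x$ and $\nabla y_k=e_k-N_kN$. Since $\curl\bG=\nabla y_1\times\nabla y_2$, it follows that, on $\pa\Omega$,
\begin{gather}
\bW=0,\qquad\curl\bG=N_3N,\qquad\curl\bW=\beta-N_3N,\label{eq:bdry}\\
|\nabla y_1|^2+|\nabla y_2|^2=1+N_3^2 .\label{eq:cost}
\end{gather}

\begin{lemma}\label{lem:Lambda}~\\
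Let $\chi\in C^\infty(\overline\Omega;\R)$ be equal to $1$ on $\Gamma$. Then, as $\epsilon\to0$ from either side,
$$
\Lambda(\bF+\epsilon\chi\bW)\ge\Theta_0(1+\epsilon)+o(\epsilon).
$$
\end{lemma}

\begin{proof}
The field $\bb_\epsilon=\curl(\bF+\epsilon\chi\bW)$ tends uniformly to $\beta$. As $\Theta_0<1$, only the boundary term in $\Lambda$ matters. Let $x_\epsilon$ minimize $\sigma(\theta_{\bb_\epsilon})|\bb_\epsilon|$ on $\pa\Omega$. This function tends uniformly to $\sigma(\theta_\beta)$, which is minimal exactly on $\Gamma$. So the distance from $x_\epsilon$ to $\Gamma$ tends to $0$. By \eqref{eq:bdry}, at the point $x_\epsilon$,
\[
\sigma(\theta_{\bb_\epsilon})|\bb_\epsilon|\ge\Theta_0\,\bb_\epsilon\cdot\beta=\Theta_0\big(1+\epsilon\chi(1-N_3^2)\big)=\Theta_0(1+\epsilon)+o(\epsilon).\qedhere
\]
\end{proof}

\subsection{Localization and monotonicity}~\\
Part (ii) of the next lemma uses the difference quotient argument of \cite{FoHe2,FoHe3}. We apply it to $\bW$ alone. Since $\bW$ vanishes on the whole boundary, no geometric assumption is required.

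\begin{lemma}\label{lem:loc}~\\
As $B\to\infty$:
\begin{itemize}
\item[(i)] every weak limit point of the probability measures $|\psi|^2dx$ on $\overline\Omega$ is supported in $\Gamma$;
\item[(ii)] $J(\bW)\to\Theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\zeta\in C^\infty(\overline\Omega;\R)$ vanish near $\Gamma$. Choose $\chi$ as in Lemma~\ref{lem:Lambda} with $\chi\zeta=0$. Fix a small $\epsilon>0$, so that $\bA=\bF+\epsilon\chi\bW$ satisfies $\Lambda(\bA)>\Theta_0$. Since $p_{B\bA}(\zeta\psi)=p_{B\bF}(\zeta\psi)$, formula \eqref{eq:IMS} gives
$$
\big(\lambda(B\bA)-\lambda_1(B)\big)\|\zeta\psi\|_2^2\le\|\nabla\zeta\|_\infty^2 .
$$
The first factor tends to infinity by Theorem~\ref{thm:LP}. Hence $\|\zeta\psi\|_2\to0$.

(ii) For $v\in W_0^{1,2}(\Omega)$, an integration by parts gives the standard bound $\|p_{B\bF}v\|_2^2\ge B\|v\|_2^2$. It applies to the components of $\bW\psi$, so \eqref{eq:IMS} yields
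$$
\big(B-\lambda_1(B)\big)\|\bW\psi\|_2^2\le\|\nabla\bW\|_\infty^2 .
$$
As $\Theta_0<1$, we get $B\|\bW\psi\|_2^2\le C$ for large $B$. Now \eqref{eq:expand} with $\ba=\epsilon B\bW$ shows that
$$
\frac{\lambda\big(B(\bF+\epsilon\bW)\big)}B\le\frac{\lambda_1(B)}B+\epsilon J(\bW)+C\epsilon^2 .
$$
Let $B\to\infty$ with $\epsilon$ small and fixed. Theorem~\ref{thm:LP} and Lemma~\ref{lem:Lambda} with $\chi=1$ give
$$
\liminf_{B\to\infty}\epsilon J(\bW)\ge\epsilon\Theta_0+o(\epsilon).
$$
Divide by $|\epsilon|$ and let $\epsilon\to0$ from each side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]~\\
By \eqref{eq:FH}, \eqref{eq:split} and Lemma~\ref{lem:loc}(ii),
\begin{equation}\label{eq:main}
\lambda'_{1,\pm}(B)=\Theta_0+J(\bG)+o(1).
\end{equation}
By \eqref{eq:current} with $f=y_1$ and $h=y_2$,
$$
|J(\bG)|\le\frac12\int_\Omega\big(|\nabla y_1|^2+|\nabla y_2|^2\big)|\psi|^2\,dx .
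$$
The function in parentheses equals $1$ on $\Gamma$, by \eqref{eq:cost}. By Lemma~\ref{lem:loc}(i), the right side therefore tends to $\frac12$, which proves \eqref{eq:half}. Finally, a continuous function with positive right derivative on an interval is strictly increasing there.
\end{proof}

\subsection{The limit of the derivative}~\\
In view of \eqref{eq:main}, Theorem~\ref{thm:limit} will follow from $J(\bG)\to0$. We first show that the ground state avoids a piece of each $\Gamma_j$. This is done by comparing $\Omega$ with a second domain.

\begin{lemma}\label{lem:gap}~\\
Under the hypotheses of Theorem~\ref{thm:limit}, each $\Gamma_j$ contains a point with a neighborhood $U_j$ such that $\int_{\Omega\cap U_j}|\psi|^2\,dx\to0$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The set of points of $\Gamma_j$ where $\widetilde\gamma_0>\widehat\gamma_0$ is open in $\Gamma_j$ and not empty. So it contains a point $q$ at which $\beta$ is not tangent to $\Gamma$. It suffices to find a bounded domain $\Omega'$ which satisfies Assumption~\ref{ass}, coincides with $\Omega$ in a ball around $q$, and has $\widehat\gamma_0(\Omega')>\widehat\gamma_0(\Omega)$. Indeed, if $\zeta$ is a cut-off function supported in that ball, then $\zeta\psi$ is a trial function on $\Omega'$, and \eqref{eq:IMS} gives
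$$
\big(\lambda_1(B;\Omega')-\lambda_1(B;\Omega)\big)\|\zeta\psi\|_2^2\le\|\nabla\zeta\|_\infty^2 .
$$
The first factor tends to infinity by Theorem~\ref{thm:HM}.

Write $x=(x',x_3)$. At $q=(q',q_3)$ we have $t=\pa_3t=0$ and $\pa_3^2t=dN_3(\beta)\ne0$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho}, near $q$,
$$
t(x)=c(x)\big[\rho(x')-(x_3-\mu(x'))^2\big],
$$
with smooth real functions $c,\rho,\mu$ such that $c(q)\neq0$, $\rho(q')=0$ and $\mu(q')=q_3$. Since $\nabla t(q)\ne0$, also $\nabla\rho(q')\neq0$. Choose a bounded smooth Jordan domain $\omega\subset\R^2$ which agrees with $\{\rho>0\}$ near $q'$. Keeping $\mu$ and $\rho$ unchanged in a small neighborhood of $q'$, extend $\mu$ smoothly to $\R^2$, and extend $\rho$ to a defining function of $\omega$.

For a smooth function $w>0$ on $\R^2$, consider the smooth bounded domain
$$
L_w:=\{x : (x_3-\mu(x'))^2<w(x')\rho(x')\}.
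$$
The vector $\beta$ is tangent to $\pa L_w$ exactly along $\Gamma'=\{x'\in\pa\omega,\ x_3=\mu(x')\}$, and it is nowhere tangent to $\Gamma'$. Neither this curve nor the tangent planes along it depend on $w$. On these planes
$$
dN_3=-\frac{2\,d(x_3-\mu)}{w\,|\nabla\rho|},
$$
which does not vanish on $\beta$. Hence $L_w$ satisfies Assumption~\ref{ass}, and its function $\widetilde\gamma_0$ is $w^{-2/3}$ times that of $L_1$. The latter is positive and continuous. It exceeds $\widehat\gamma_0(\Omega)$ near $q$, because \eqref{eq:gamma} depends only on the boundary surface. Take $w\le1$, equal to $1$ near $q'$ and equal to a sufficiently small constant outside a small neighborhood of $q'$. Then $\widehat\gamma_0(L_w)>\widehat\gamma_0(\Omega)$.

If $c(q)>0$, let $\Omega'=L_w$. If $c(q)<0$, let $\Omega'=S_R\setminus\overline{L_w}$, where $S_R$ is the ellipsoid $\{R^{-6}|x'|^2+R^{-2}x_3^2<1\}$. On its equator $|dN_3|=R$ and $T\cdot\beta=0$, so $\Omega'$ has the required properties for large $R$.
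\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]~\\
By Lemmas~\ref{lem:loc}(i) and~\ref{lem:gap}, all weak limit points of $|\psi|^2dx$ are supported in a fixed union $K$ of proper closed arcs, one in each $\Gamma_j$. As in \cite[Proposition 3.8]{FoHe3}, we change the gauge near these arcs.

Near one arc, choose tubular coordinates $(s,z_1,z_2)$ in which $\Gamma$ is $\{z=0\}$. Write $\bG\cdot dx=G_0\,ds+G_1\,dz_1+G_2\,dz_2$, and put
$$
\phi(s,z):=\int_0^sG_0(s',0)\,ds'+\sum_{k=1}^2z_kG_k(s,0)+\frac12\sum_{k,l=1}^2z_kz_l\,\pa_{z_l}G_k(s,0).
$$
By \eqref{eq:bdry}, $\curl\bG=0$ on $\Gamma$. This means that $\pa_sG_k=\pa_{z_k}G_0$ and $\pa_{z_l}G_k=\pa_{z_k}G_l$ at $z=0$. It follows that $\bG-\nabla\phi={\mathcal O}(|z|^2)$.

Using cut-off functions around the disjoint arcs, we obtain a single $\phi\in C^\infty(\R^3)$ such that $\ba:=\bG-\nabla\phi$ satisfies $\nabla\ba=0$ on $K$. Then \eqref{eq:current}, with $f=\ba$ and $h(x)=x$, gives
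$$
|J(\bG)|=|J(\ba)|\le\sqrt3\,\|\psi\nabla\ba\|_2\longrightarrow0 .
$$
The theorem follows from \eqref{eq:main}.
\end{proof}

\end{document}
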